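# A short proof of the complexity of distributional safety in Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akshay, Genest and Vyas proved that, for Markov decision processes viewed as transformers of distributions, existential safety is P-complete and universal safety is coNP-complete. We give a short elementary proof. It uses neither a fixed-point theorem nor results on quantified linear programs. Its coNP-hardness reduction has deterministic transitions, one action per clause, and two families of homogeneous constraints. In an independent section we also shorten and strengthen their companion results on probabilistic automata.

## 1. Statement, previous work, and what is new

Write $\Delta(X)$ for the set of probability distributions on a finite set $X$. An instance consists of:

- nonempty finite sets $S$ of states and $\Sigma$ of actions;
- a rational stochastic $S\times S$ matrix $M_a$ for each $a\in\Sigma$;
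- a closed convex polytope $H\subseteq\Delta(S)$, given by rational linear inequalities.

A *rule* $\tau$ assigns a distribution $\tau(s,\cdot)\in\Delta(\Sigma)$ to each state $s$. It takes $x\in\Delta(S)$ to the *successor*

$$x'=\sum_{s,a}x(s)\,\tau(s,a)\,M_a(s,\cdot).$$

In a Markov decision process (MDP) all rules are allowed. In a probabilistic finite automaton (PFA) a rule may not depend on $s$, so it is a single element of $\Delta(\Sigma)$.

A *safe run* is an infinite sequence $x_0,x_1,\dots$ in $H$ in which each term is a successor of the previous one. The rule may change at every step. *Existential safety* asks whether some point of $H$ starts a safe run. *Universal safety* asks whether every point of $H$ does.

**Theorem 1** (Akshay, Genest and Vyas [1, Theorems 3.1 and 5.1]). *For MDPs, existential safety is P-complete and universal safety is coNP-complete.*

### Previous proofs

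The proof in [1] is the only one I know; the later account [2] refers back to it. The table compares its three substantial parts with ours.

| Part | Proof in [1] | Proof here |
|---|---|---|
| Membership in P | Convexity and compactness of the winning region, upper hemicontinuity of the successor map, Kakutani's theorem | Average a safe run |
| Membership in coNP | A cited complexity theorem on quantified linear implications | Guess a vertex |
| coNP-hardness | Seven families of constraints with tuned constants, two actions per variable–clause pair, and a reservoir state refilled at every step | Two families of constraints with coefficients $0,\pm1$, and one deterministic action per clause |

The ideas behind the two upper bounds are known in other settings.

- State–action variables are classical [14] and are also used in [1]. Our linear programs are the same as theirs.
- Averaging a bounded run to obtain a fixed point appears for linear loop programs in Leike and Heizmann [11, Lemma 7]; see also [7, Proposition 26].
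- Testing controlled invariance at vertices goes back to Gutman and Cwikel [8]. Villanueva and Houska [18] recently used it to place controlled invariance of polytopes under $x'=Ax+Bu$ in coNP.

Villanueva and Houska also prove coNP-hardness for those linear systems. Their instances are not MDPs, and their proof relies on the Freund–Orlin hardness theorem for polytope containment [5].

### What is new

The main new ingredient is the reduction in Section 2.4, which starts directly from satisfiability and replaces the longest part of the original proof. As in [1], it uses only small numbers and works for MDPs and PFAs at once. We also show that the elementary arguments above replace both of the heavy theorems cited in [1].

The whole proof of Theorem 1 is in Section 2. It assumes only basic facts about polytopes, polynomial-time linear algebra and linear programming [16], NP-completeness of CNF satisfiability, and P-completeness of evaluating NAND circuits [6].

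For PFAs, [1] proves that existential safety is undecidable if $H$ may have open boundaries. It also proves that universal safety is coNP-hard and in EXPTIME. Section 3 strengthens both results. Here $\forall\mathbb R$ is the class of problems whose complements reduce in polynomial time to the existential theory of the reals. It contains coNP and is contained in PSPACE [4].

**Theorem 2.** *For PFAs:*

*(a) Universal safety is $\forall\mathbb R$-complete, whether $H$ is given by inequalities or by vertices.*

*(b) Existential safety is undecidable for closed polytopes, even with deterministic transitions.*

To my knowledge both statements are new. The vertex case of (a) is listed as the open problem MDP-Open1 in [15].

## 2. Proof of Theorem 1

We start with two observations.

**One step suffices.** In either model, universal safety holds if and only if every point of $H$ has a successor in $H$. Necessity is clear, and sufficiency follows by iterating.

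**MDP steps are linear.** For $y\in\mathbb R^{S\times\Sigma}$ define

$$(Ly)(s)=\sum_a y(s,a),\qquad Ry=\sum_{s,a}y(s,a)\,M_a(s,\cdot).$$

In an MDP, $x'$ is a successor of $x$ if and only if $Ly=x$ and $Ry=x'$ for some $y\ge0$. Indeed, given $\tau$, put $y(s,a)=x(s)\tau(s,a)$. Given $y$, put $\tau(s,a)=y(s,a)/x(s)$, choosing any distribution $\tau(s,\cdot)$ when $x(s)=0$.

Let $Y=\{y\ge0: Ly\in H\}$. This set is closed and convex. It is compact because the entries of each $y\in Y$ sum to 1.

### 2.1 Existential safety is in P

We claim that a safe run exists if and only if the linear program

$$y\in Y,\qquad Ly=Ry$$

is feasible. A solution gives the constant safe run $Ly,Ly,\dots$.

Conversely, given a safe run, choose $y_t\in Y$ with $Ly_t=x_t$ and $Ry_t=x_{t+1}$. The averages $\bar y_T=\frac1T\sum_{t=0}^{T-1}y_t$ lie in $Y$, and

$$R\bar y_T-L\bar y_T=\frac{x_T-x_0}{T}\longrightarrow0.$$

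By compactness the averages have a limit point in $Y$, and this point is a solution. ∎

### 2.2 Existential safety is P-hard

With a single action whose matrix is the identity, existential safety says that $H\ne\emptyset$, as noted in [1]. To obtain hard instances inside the probability simplex, we scale the standard encoding of a circuit as a linear program [6].

Take a NAND circuit with $N$ nodes and given input values. Use one state for each node $g$ and one spare state, and write $z_g=Nx(g)$. Require $0\le z_g\le1$, and fix $z_g$ to the given value at each input. At each gate $g=\mathrm{NAND}(u,v)$ require

$$z_g\ge1-z_u,\qquad z_g\ge1-z_v,\qquad z_g\le2-z_u-z_v.$$

By induction along the circuit, these constraints hold exactly when each $z_g$ is the value of node $g$. The spare state takes the remaining mass. Adding the constraint $z_{\mathrm{output}}=1$ gives a polytope that is nonempty exactly when the circuit outputs 1. The construction uses logarithmic space. ∎

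### 2.3 Universal safety is in coNP

The points of $H$ that have a successor in $H$ form the convex set $\{Ly: y\in Y,\ Ry\in H\}$. So universal safety fails if and only if some *vertex* $x$ of $H$ has no successor in $H$.

A vertex is the unique solution of $|S|$ of the defining constraints taken as equalities. Guess these constraints, compute $x$, and check that $x\in H$. Then check that the linear program

$$y\ge0,\qquad Ly=x,\qquad Ry\in H$$

is infeasible. All these checks take polynomial time. ∎

### 2.4 Universal safety is coNP-hard

Let $\varphi=C_1\wedge\dots\wedge C_m$ be a CNF formula in $n$ variables, with $m,n\ge1$.

The states are the pairs $(\ell,j)$, where $\ell$ is one of the $2n$ literals and $0\le j\le m$. Call $j$ the *column* of the state. The actions are $1,\dots,m$. Action $j$ moves each $(\ell,0)$ to $(\ell,j)$ and fixes all other states.

Let $H$ consist of the distributions $x$ that satisfy:

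- **(A)** In each column $j\ge0$, the mass $x(v,j)+x(\neg v,j)$ is the same for all variables $v$.
- **(B)** In each column $j\ge1$, we have $x(\ell,j)\le x(\neg\ell,j)$ for every literal $\ell\in C_j$.

This instance can be built in polynomial time. We show that it is universally safe if and only if $\varphi$ is unsatisfiable.

*Suppose $\varphi$ is unsatisfiable*, and let $x\in H$. For each variable, declare true whichever of its two literals has more mass in column 0, breaking ties arbitrarily. Some clause $C_j$ is false under this assignment, so $x(\ell,0)\le x(\neg\ell,0)$ for all $\ell\in C_j$. Thus column 0 satisfies the constraints imposed on column $j$. Playing action $j$ everywhere adds column 0 to column $j$ and empties column 0. The constraints are linear and homogeneous, so this successor lies in $H$.

*Suppose $\varphi$ has a satisfying assignment.* Let $x$ put mass $1/n$ on $(\ell,0)$ for each true literal $\ell$. Then $x\in H$. Any successor $x'$ has mass only on true literals, and has positive mass in some column $j\ge1$. If $x'$ satisfies (A), then every true literal has positive mass in that column. Some $\ell\in C_j$ is true, so

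$$x'(\ell,j)>0=x'(\neg\ell,j),$$

which violates (B). Hence $x$ has no successor in $H$. ∎

This completes the proof of Theorem 1.

**Remarks.** In Section 2.4 the first case uses a state-independent rule, and the second excludes all rules. So the same instance proves coNP-hardness for PFAs.

If $H$ is given by its vertices, membership in $H$ is a linear condition on auxiliary convex coefficients, and Section 2.3 can try every vertex. Both MDP problems are then in P, which recovers the MDP results of [1, Section 7].

## 3. Probabilistic automata: proof of Theorem 2

This section is not needed for Theorem 1. Its reductions start from two classical problems.

**Simple order type realizability** (Mnëv [13], Shor [17]; see [12]). The input prescribes an orientation, clockwise or counterclockwise, for every triple from $[n]=\{1,\dots,n\}$, where $n\ge3$. Deciding whether some $n$ points in the plane have these orientations is $\exists\mathbb R$-complete.

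**Immortality** (Hooper [9]). It is undecidable whether a deterministic Turing machine has a configuration from which it never halts. A configuration may have any state and any contents on the two-way infinite tape.

### 3.1 Universal safety is $\forall\mathbb R$-complete

*Upper bound.* Write $H=\{x\in\Delta(S):h_j(x)\le0\text{ for all }j\in J\}$, where the $h_j$ are affine and $J\ne\emptyset$. The successors of $x$ are the convex combinations of the points $xM_a$. So $x$ has no successor in $H$ exactly when

$$\min_{\tau\in\Delta(\Sigma)}\ \max_{j\in J}\ \sum_a\tau(a)\,h_j(xM_a)>0.$$

By the minimax theorem for matrix games, universal safety therefore fails if and only if

$$\exists x\in H\ \ \exists q\in\Delta(J):\qquad \sum_jq_j\,h_j(xM_a)>0\quad\text{for every }a\in\Sigma.\tag{1}$$

This is an existential sentence over the reals of polynomial size.

If $H$ is given by its vertices, use instead that two polytopes are disjoint exactly when a hyperplane strictly separates them, as in [1]. Failure then says that there are $x\in H$ and $c\in\mathbb R^S$ with $c\cdot(xM_a)>c\cdot v$ for all actions $a$ and all vertices $v$. This is again an existential sentence of polynomial size.

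*Lower bound.* Given the prescribed orientations, list each triple in counterclockwise order, and let $\Sigma$ be the resulting set of ordered triples. Points $(p_1,q_1),\dots,(p_n,q_n)$ orient $a=(i,j,k)$ counterclockwise exactly when

$$p_iq_j-p_jq_i+p_jq_k-p_kq_j+p_kq_i-p_iq_k>0.$$

The left side is a bilinear form $p^{\mathsf T}B_aq$, where $B_a$ has entries $0,\pm1$. Translations and positive scalings of either axis preserve orientations. So if a realization exists, one exists with $p,q\in\Delta([n])$.

Take states $i,i^+,i^-$ for $i\in[n]$. Action $a\in\Sigma$ moves $i$ to $j^\pm$ with probability $(1\pm B_a(i,j))/(2n)$, for each $j\in[n]$. The states $j^\pm$ are absorbing. Define $H$ by

$$h_j(x)=x(j^+)-x(j^-)\le0\qquad(j\in[n]).$$

Writing $e_s$ for unit vectors, $H$ is the simplex with the $3n$ vertices $e_i$, $e_{i^-}$ and $(e_{i^+}+e_{i^-})/2$. So both of its representations can be written down in polynomial time.

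Let $p$ be the restriction of $x$ to $[n]$. The sum in (1) equals

$$\sum_jq_jh_j(x)+\frac1n\,p^{\mathsf T}B_aq.$$

The first term is at most 0 for $x\in H$, so (1) yields a realization. Conversely, a realization with $p,q\in\Delta([n])$ satisfies (1): take $x$ equal to $p$ on $[n]$ and zero elsewhere. Thus universal safety fails exactly when the orientations are realizable. ∎

### 3.2 Existential safety is undecidable for closed polytopes

*Step 1: from a Turing machine to affine maps.* This encoding is standard; see [3, 10].

Name the machine's states $1,\dots,r$ and its tape symbols $0,2,\dots,\beta-2$, with $\beta$ even. Write a configuration as $(s,\,a_0a_1\cdots,\,b_0b_1\cdots)$. The head scans $b_0$, the symbols $a_0,a_1,\dots$ extend to its left, and $b_1,b_2,\dots$ extend to its right.

For each instruction "in state $s$ reading $b$, write $c$, enter $s'$ and move", and each symbol $a$, take the box $\{s\}\times[a,a+1]\times[b,b+1]$ and the affine map

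$$(s,u,v)\mapsto\begin{cases}\big(s',\ c+u/\beta,\ \beta(v-b)\big)&\text{for a right move,}\\[2pt]\big(s',\ \beta(u-a),\ a+(c+v-b)/\beta\big)&\text{for a left move.}\end{cases}$$

This gives pairwise disjoint closed boxes $U_1,\dots,U_k\subseteq[0,N]^3$, where $N=\max(r,\beta)$, and rational affine maps $f_1,\dots,f_k$ of $\mathbb R^3$. An *orbit* is an infinite sequence $(z_t)_{t\ge0}$ such that, for each $t$, some index $i_t$ satisfies $z_t\in U_{i_t}$ and $z_{t+1}=f_{i_t}(z_t)$.

An infinite computation gives an orbit: encode each half-tape $w_0w_1\cdots$ by $\sum_iw_i\beta^{-i}\in[w_0,w_0+1]$.

Conversely, decode each real $u$ into an infinite word $D(u)$, letter by letter. Put $D(u)=a\,D(\beta(u-a))$ if $u\in[a,a+1]$ for a symbol $a$, and put $D(u)=000\cdots$ otherwise. Then $D(c+u/\beta)=c\,D(u)$ for every symbol $c$ and every $u\in[0,\beta]$.

A point $(s,u,v)$ of the box above decodes to $(s,aw,bw')$, where $w=D(\beta(u-a))$ and $w'=D(\beta(v-b))$. Its image decodes to $(s',caw,w')$ for a right move and to $(s',w,acw')$ for a left move. In both cases this is the next configuration. Hence an orbit exists if and only if an infinite computation exists.

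*Step 2: from affine maps to a PFA.* Let $d=k+3$ and $\Sigma=\{0,\dots,d\}$. The automaton simply remembers its last two actions: $S=\Sigma^2$, and action $c$ moves $(a,b)$ to $(b,c)$. If the rules played are $\tau_0,\tau_1,\ldots\in\Delta(\Sigma)$, then, whatever $x_0$ is,

$$x_{t+2}=\tau_t\otimes\tau_{t+1}\qquad(t\ge0).\tag{2}$$

Say that $p\in\Delta(\Sigma)$ *encodes* the nonnegative vector $(z,\lambda)=dN\,(p_1,\dots,p_d)\in\mathbb R^3\times\mathbb R^k$. Every point of $[0,N]^d$ is encoded by some $p$. For $p,p'$ encoding $(z,\lambda)$ and $(z',\lambda')$, consider the conditions

$$\sum_i\lambda'_i=1,\qquad \lambda'_i\,g(z)\ge0,\qquad z'=\sum_i\lambda'_if_i(z).\tag{3}$$

The middle condition is imposed for every $i$ and each of the six affine inequalities $g\ge0$ defining $U_i$. It says that $\lambda'_i>0$ implies $z\in U_i$. Since the boxes are disjoint, (3) holds exactly when, for some $i$, we have $z\in U_i$, $\lambda'=e_i$ and $z'=f_i(z)$.

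Each condition in (3) is a linear equation or weak linear inequality in the numbers $p_a$, $p'_b$ and $p_ap'_b$. These are the marginals and the entries of $x=p\otimes p'$. Rewriting (3) in terms of $x$ therefore defines a closed rational polytope $H\subseteq\Delta(S)$ such that $p\otimes p'\in H$ if and only if (3) holds.

By (2), the rules of any safe run encode an orbit. Conversely, given an orbit, let $p^{(0)}$ encode $(z_0,0)$ and let $p^{(t+1)}$ encode $(z_{t+1},e_{i_t})$. Then $x_t=p^{(t)}\otimes p^{(t+1)}$ is a safe run, obtained by playing $p^{(2)},p^{(3)},\dots$.

So existential safety holds exactly when the machine has an infinite computation, which is undecidable by Hooper's theorem. ∎
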